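\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\underline{\rho}}
\newcommand{\nb}[1]{\langle #1\rangle_{\beta}}

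\begin{document}

\title[A quartic entropy and a maximum principle]{A quartic entropy and a maximum principle\\ for the Euler-alignment system with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic one-dimensional Euler-alignment system with pressure $c_p\rho^\gamma$ and singular alignment of order $s$. Constantin, Drivas and Shvydkoy proved that for $s>5/3$ a solution stays regular until vacuum forms. We prove this for all $\gamma>0$ when $s\ge 5/4$, and for every $s>1$ in an explicit range of $\gamma$ which contains the isothermal law. If the density or the velocity is also bounded, the result holds for all $s\in(1,2)$ and $\gamma>0$. For $s\ge5/4$ and $\gamma>(s+2)/(s-1)$ we show that vacuum does not form, so that smooth non-vacuous data of any size give global solutions. The proofs use an exact entropy of degree four in the velocity and a maximum principle for the effective momentum of material intervals.
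\end{abstract}

\maketitle

\section{Introduction}

We study the following system on the torus $\T=\R/2\pi\mathbb{Z}$:
\begin{align}
&\partial_t\rho+\partial_x(\rho u)=0,\label{e:mass}\\
&\partial_t(\rho u)+\partial_x(\rho u^2)=-\partial_xp(\rho)+\cD(u,\rho)+\rho f,\label{e:mom}\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).\label{e:init}
\end{align}
The force $f$ is smooth on $\T\times[0,\infty)$, and $p(\rho)=c_p\rho^\gamma$ with $c_p,\gamma>0$. The dissipation is the singular alignment operator
\[
\cD(u,\rho)=\rho\,[\cL(\rho u)-u\cL\rho],\qquad
\cL g(x)=-(-\partial_{xx})^{s/2}g(x)=c_s\,\mathrm{p.v.}\!\int_\R\frac{g(z)-g(x)}{|x-z|^{1+s}}\dd z .
\]
This is a hydrodynamic model of Cucker--Smale flocking, in which the isothermal law $\gamma=1$ corresponds to agents subject to noise. We assume $1<s<2$ throughout. This is the range in which alignment is of higher order than acoustic propagation.

The system has an effective velocity $X$, which does not feel the alignment directly. With $\Dt=\partial_t+u\partial_x$,
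\begin{equation}\label{e:X}
X=u+Q,\qquad Q=\partial_x^{-1}\cL\rho,\qquad \rho\,\Dt X=-p(\rho)_x+\rho f .
\end{equation}
Without pressure this structure leads to global regularity, as shown by Shvydkoy and Tadmor \cite{ST} and by Do, Kiselev, Ryzhik and Tan \cite{DKRT}. With pressure, the closest result to ours is that of Constantin, Drivas and Shvydkoy \cite[Theorem 1.1(1)]{CDS}. They built from $X$ a hierarchy of entropies $\cH_0,\cH_1,\dots$, whose first member is the Bresch--Desjardins entropy \cite{BD}. They proved that for $s\in(\frac53,2)$ and $\gamma>0$ a solution extends past a time $T^*$ provided
\begin{equation}\label{e:rmin}
\cl:=\inf_{\T\times[0,T^*)}\rho>0 .
\end{equation}
Their argument restricts $s$ in two places. The entropy $\cH_0$ controls $\rho$ in $H^{s-1}$, which bounds the density only for $s>\frac32$. The residual terms in the balance of $\cH_1$ then bring in the exponent $\frac53$.

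Later work on the system with pressure, mostly in general dimension, gives global solutions near constant states \cite{CTT,BMTX,BTX,CJ}. For large data, Chen, Tan and Tong \cite{CTT} have a continuation criterion which asks for control of $\|u_x\|_{L^\infty}$ and of a $C^s$ norm of the density. We know of no published result that lowers the exponent $\frac53$ under \eqref{e:rmin} alone.

To state our results, put
\[
\gamma_*(s)=\frac1{5-4s}\min\Big\{5-2s,\ \frac{(4s-3)(2s-1)}{2-s}\Big\}\quad\text{for }1<s<\tfrac54,
\qquad \gamma_*(s)=\infty\quad\text{for }\tfrac54\le s<2 .
\]

\begin{theorem}[Continuation Criterion]\label{t:cont}
Let $s\in(1,2)$ and $\gamma>0$. Let $(\rho,u)$ be a smooth solution of \eqref{e:mass}--\eqref{e:init} on $[0,T^*)$, $T^*<\infty$, which satisfies \eqref{e:rmin}. Suppose that one of the following holds:
\begin{enumerate}
\item $\gamma<\gamma_*(s)$, which is no restriction when $s\ge\frac54$;
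\item at least one of $\rho$ and $u$ is bounded on $\T\times[0,T^*)$.
\end{enumerate}
Then $\rho,u\in L^\infty(0,T^*;H^k)$ for every $k$, and the solution extends beyond $T^*$.
\end{theorem}

One has $\gamma_*(s)>3$ for $s\ge1.1$, and $\gamma_*(s)>1$ for all $s>1$. For the flocking model we thus obtain the whole range of orders above one.

\begin{corollary}
Let $p(\rho)=c_p\rho$ and $s\in(1,2)$. A smooth solution can break down in finite time only if the infimum of its density is zero.
\end{corollary}

Our second result removes the hypothesis \eqref{e:rmin} when the pressure is flat enough at vacuum. No local viscosity is added, in contrast with \cite[Theorem 1.3]{CDS}.

\begin{theorem}[Global Existence]\label{t:glob}
Let $s\in(1,2)$ and
\begin{equation}\label{e:range}
\frac{s+2}{s-1}<\gamma<\gamma_*(s).
\end{equation}
Then all smooth data with $\rho_0>0$ give rise to a unique global smooth solution with positive density.
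\end{theorem}

The interval \eqref{e:range} is non-empty for $s>\frac12(\sqrt{55}-5)\approx1.208$, and it is unbounded for $s\ge\frac54$.

\begin{remark}
The unforced system is invariant under a scaling that multiplies $\rho$ by $A$, $u$ by $A^{(\gamma-1)/2}$, and lengths by $A^{(3-\gamma)/(2s-2)}$. For concentration of the density, the energy and $\cH_0$ are subcritical only if $(3-2s)\gamma<3$. Both theorems therefore include energy-supercritical cases. The quartic entropy constructed below is subcritical exactly when $(5-4s)\gamma<5-2s$, and for $s\ge\frac76$ this is the condition $\gamma<\gamma_*(s)$.
\end{remark}

\begin{remark}
We do not know whether \eqref{e:rmin} alone suffices when $1<s<\frac54$ and $\gamma\ge\gamma_*(s)$. By case (2), a counterexample would have both $\rho$ and $u$ unbounded. We also do not decide whether vacuum can form outside \eqref{e:range}, in particular for $\gamma=1$.
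\end{remark}

The proofs have two new ingredients. The first is an exact entropy that controls $\int\rho(u^4+X^4)\dd x$. It is the sum of two copies of the quartic entropy of the Euler equations, evaluated at $u$ and at $X$. The Euler entropy itself is classical \cite{LPT} and was used for a viscous fluid in \cite{SS}. The sign of the dissipation of the sum comes from an orthogonality in the Caffarelli--Silvestre extension \cite{CS}.

The second ingredient is a maximum principle by which the velocity controls a H\"older norm of the density, with no bounds on the density assumed. For local viscosity, $X$ relaxes to $u$ along particle paths, as exploited by Haspot \cite{H}. This is not available here, and we work instead with the integrals of $\rho X$ and $\rho u$ over material intervals. The use of such primitives goes back to Kazhikhov and Shelukhin \cite{KS}, and the analysis of an extremal pair of points follows the idea of Kiselev, Nazarov and Volberg \cite{KNV}. Once the density is H\"older continuous we close the estimates with the entropy $\cH_1$ of \cite{CDS}, supplemented by a velocity term.

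\section{The Quartic Entropy and the Maximum Principle}\label{s:method}

From now on $(\rho,u)$ is a smooth solution with positive density on $[0,T^*)$, $T^*<\infty$. Constants may depend on the parameters, the data, $f$, $T^*$ and the bounds that are assumed, but not on $t<T^*$. We view functions on $\T$ as periodic functions on $\R$. We write $[g]_\delta$ for the H\"older seminorm, $m(I)=\int_I\rho\dd x$ for the mass of an interval, and $\cM=\int_\T\rho\dd x$.

We pass to the frame of the mean velocity, which changes $f$ by a translation and a bounded function of time. Then $\int_\T\rho u=0$. Also $\int_\T\rho Q=0$ by antisymmetry.

\subsection{The extension}
Let $P_y(x)=\kappa_sy^s(x^2+y^2)^{-(1+s)/2}$ with $\int_\R P_y=1$, and let $Eg(x,y)=P_y*g(x)$. Put $a(y)=\frac{c_s}{s\kappa_s}y^{1-s}$. By \cite{CS},
\[
\operatorname{div}(a\nabla Eg)=0\quad\text{for }y>0,\qquad a\,\partial_yEg|_{y=0}=\cL g .
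\]
For smooth periodic $g$, the functions $Eg$, $a\partial_yEg$ and their $x$-derivatives are continuous up to $y=0$, and they tend to constants exponentially as $y\to\infty$. This justifies the integrations by parts below. The symbol $\iint$ denotes integration over $\T\times(0,\infty)$. We recall the trace inequality $\|F(\cdot,0)\|_{\dot H^{s/2}}^2\le\iint a|\nabla F|^2$.

Define
\[
R=E\rho,\qquad V=\frac1R,\qquad U=\frac{E(\rho u)}R,\qquad
W(x,y)=\frac{c_s}s\int_\R\frac{(z-x)\rho(z)}{((z-x)^2+y^2)^{(1+s)/2}}\dd z .
\]
Differentiation of the kernels shows that $W$ is conjugate to $R$:
\begin{equation}\label{e:CR}
W_x=aR_y,\qquad W_y=-aR_x,\qquad W|_{y=0}=Q .
\end{equation}
For a smooth periodic $b$, the function $B=E(\rho b)/R$ satisfies $\operatorname{div}(aR^2\nabla B)=0$ and $aR^2B_y|_{y=0}=\cD(b,\rho)$. Therefore
\begin{equation}\label{e:green}
\int_\T\cD(b,\rho)\,F(x,0)\dd x=-\iint aR^2\,\nabla B\cdot\nabla F .
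\end{equation}
Here $b=u$ gives $B=U$, and $b=1/\rho$ gives $B=V$.

The explicit kernels give
\begin{equation}\label{e:harnack}
|\nabla^jR|\le Cy^{-j}R\quad(j=1,2),\qquad R\ge c\min\{y,1\}^s .
\end{equation}
Moreover, if $0<\delta<s-1$ and $|\rho(z)-\rho(x)|\le H|z-x|^\delta$ for a fixed $x$ and all $z$, then
\begin{equation}\label{e:ker}
|R(x,y)-\rho(x)|+y|\nabla R(x,y)|\le CHy^\delta,\qquad |W(x,y)|\le CHy^{\delta+1-s},
\end{equation}
with $C=C(s,\delta)$.

\subsection{The quartic entropy}

\begin{proposition}\label{p:quartic}
If $\gamma>1$ or \eqref{e:rmin} holds, then $\int_\T\rho(u^4+Q^4)\dd x\le C$ on $[0,T^*)$.
\end{proposition}

\begin{proof}
Let $v=1/\rho$. We choose an internal energy $e(v)>0$ with
\begin{equation}\label{e:e}
e'(v)=-c_pv^{-\gamma},\qquad (e')^2\le2ee'' .
\end{equation}
For $\gamma>1$ take $e=c_pv^{1-\gamma}/(\gamma-1)$. For $\gamma\le1$ only the values $v\le1/\cl$ occur, both for $v$ and for $V$. The inequality in \eqref{e:e} reads $c_pv^{1-\gamma}\le2\gamma e$, and it holds on that range once a large constant is added to $e$. Choose $g\ge0$ with $g''=2ee''$, and set
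\[
\eta(v,w)=\tfrac1{12}w^4+e(v)w^2+g(v),\qquad \cF=\int_\T\rho\,[\eta(v,u)+\eta(v,X)]\dd x .
\]
Since $\eta_{vv}=e''\eta_{ww}$, the expression $\eta_vw_x+e''\eta_wv_x$ is an exact $x$-derivative for any function $w$.

Note that $\cD(v,\rho)=-\cL\rho$. Hence both $(v,u)$ and $(v,X)$ solve the Euler equations up to one alignment term:
\[
\begin{cases}\rho\Dt v=u_x,\\ \rho\Dt u=e''v_x+\cD(u,\rho)+\rho f,\end{cases}
\qquad
\begin{cases}\rho\Dt v=X_x+\cD(v,\rho),\\ \rho\Dt X=e''v_x+\rho f.\end{cases}
\]
With $Z=U+W$, formula \eqref{e:green} gives
\[
\ddt\cF=-\iint aR^2\big[\nabla U\cdot\nabla\eta_w(V,U)+\nabla V\cdot\nabla\eta_v(V,Z)\big]
+\int_\T\rho f\,[\eta_w(v,u)+\eta_w(v,X)]\dd x .
\]
By \eqref{e:CR} we have $\nabla V\cdot\nabla W=0$, so that $\nabla V\cdot\nabla Z=\nabla V\cdot\nabla U$. With $e$ evaluated at $V$, the first bracket equals
\begin{multline*}
(U^2+2e)|\nabla U|^2+2e'(U+Z)\nabla U\cdot\nabla V+e''(Z^2+2e)|\nabla V|^2\\
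=|U\nabla U+e'\nabla V|^2+\frac1{2e}|2e\nabla U+e'Z\nabla V|^2+\Big(e''-\frac{(e')^2}{2e}\Big)(Z^2+2e)|\nabla V|^2 .
\end{multline*}
This is non-negative by \eqref{e:e}. Thus $\cF$ is non-increasing when $f=0$. In general $|\eta_w|\le C(1+e+\eta)$, and $\int\rho e$ is bounded by the energy inequality $\ddt\int\rho(\frac12u^2+e)\le\int\rho fu$. Gr\"onwall's lemma bounds $\cF$, and $Q=X-u$.
\end{proof}

\subsection{A norm on material intervals}
For a smooth periodic $g$ such that $\rho g$ has mean zero, and for $0<\beta<1$, define
\[
\nb g=\sup_I\ m(I)^{-\beta}\Big|\int_I\rho g\dd x\Big|,
\]
where $I$ runs over the compact intervals of $\R$. The supremum is attained on an interval no longer than one period, which we call extremal. Until the end of this section,
\begin{equation}\label{e:beta}
\frac{3-s}2<\beta<1,\qquad\delta=\beta+s-2 .
\end{equation}
Thus $0<\delta<s-1$ and $\beta+\delta>1$.

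The lemmas of this section concern a fixed time. In them $\rho$ is any smooth positive function of any period, and in Lemmas \ref{l:holder} and \ref{l:static} the constants depend only on $s$ and $\beta$. These two lemmas are invariant under the scalings
\begin{equation}\label{e:scale}
(\rho,u,Q)(x)\mapsto(A\rho,\ AB^{s-1}u,\ AB^{s-1}Q)(Bx),
\end{equation}
which multiply masses by $A/B$ and the norms $\nb\cdot$ by $A^{2-\beta}B^\delta$.

\begin{lemma}\label{l:holder}
We have $[\rho^{2-\beta}]_\delta\le C\nb Q$. Consequently, if $\nb Q\le N$, then
\begin{gather}
|\rho(z)-\rho(x)|\le CN\rho(x)^{\beta-1}|z-x|^\delta,\qquad
|\rho(z)-\rho(x)|^{2-\beta}\le CN|z-x|^\delta,\label{e:hol}\\
\tfrac12\rho(x)\le\rho(z)\le2\rho(x)\quad\text{if the mass between $x$ and $z$ is at most }c\,(\rho(x)^s/N)^{1/\delta}.\label{e:doub}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $H=[\rho^{2-\beta}]_\delta>0$. The seminorm is attained. After a translation, a reflection and a scaling, $\rho(1)=1$ and $1-\rho(0)^{2-\beta}=H<1$. Then $\rho(z)^{2-\beta}\le1+H(|z|^\delta-1)$. By concavity, the function $g=(2-\beta)(\rho-1)/H$ satisfies
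\[
g(z)\le|z|^\delta-1,\qquad|g(z)|\le2|z-1|^\delta .
\]
Fix $\sigma\in(\delta,s-1)$ and let $b(z)=\frac\delta\sigma(|z|^\sigma-1)$. The difference $b(z)-(|z|^\delta-1)$ is non-negative, vanishes only at $\pm1$, and tends to infinity with $|z|$. We use the classical formula
\[
-\cL|z|^\sigma=2^s\frac{\Gamma(\frac{1+\sigma}2)\Gamma(\frac{s-\sigma}2)}{\Gamma(-\frac\sigma2)\Gamma(\frac{1+\sigma-s}2)}\,|z|^{\sigma-s},\qquad z\ne0 .
\]
Its constant is positive, since both factors in the denominator are negative.

Let $\chi_r\ge0$ be an even mollifier supported in $[-r,r]$, and $g_r=\chi_r*g$. Then $g_r\le|z|^\delta-1+r^\delta$ and $g_r(1)\ge-2r^\delta$. So at a global maximum point $z_0$ of $g_r-b$, both $|z_0|-1$ and $g_r(z_0)$ tend to zero with $r$, uniformly in $\rho$. Since $H<1$, we can fix $r=r(s,\beta)$ so small that $\frac12\le|z_0|\le2$ and $\frac12\le\rho\le2$ on $J=[z_0-r,z_0+r]$. At the maximum, $\cL g_r(z_0)\le\cL b(z_0)\le-c$. Thus, if $S'=\rho Q$,
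\[
cH\le|\chi_r*\cL\rho(z_0)|=\Big|\int_J\frac{\chi_r'(z_0-z)}{\rho(z)}\dd S(z)\Big| .
\]
The integrand is bounded in $C^\delta(J)$, and $[S]_\beta\le2\nb Q$ on $J$. Young's inequality \cite{Y} states that $|\int_J\varphi\dd S|\le C\|\varphi\|_{C^\delta}[S]_\beta$ when $\beta+\delta>1$. Hence $H\le C\nb Q$.

The bounds \eqref{e:hol} follow because $2-\beta>1$. The first of them implies \eqref{e:doub}, since $2-\beta+\delta=s$.
\end{proof}

\subsection{The maximum principle}
We need a Hopf lemma for the operator $\cB=\Delta+\frac{s-1}y\partial_y$.

\begin{lemma}\label{l:hopf}
Let $2-s<\alpha<1$, $c_0,C_0>0$, $-L\le z_-<0<z_+\le L$ and $0<y_0\le1$. Let $w\le0$ be continuous on $[z_-,z_+]\times[0,y_0]$ and smooth inside. Suppose that $\cB w\ge-C_0y^{\delta-1}|\nabla w|$, and that $w\le-c_0$ on the vertical sides. Then $w(0,y)\le-cy^\alpha$ for $y\le y_0/2$, where $c=c(s,\alpha,\delta,c_0,C_0,L,y_0)>0$.
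\end{lemma}

\begin{proof}
Let $d=y_0-y$ and $b=e^{kz}y^\alpha d^2$. Then
\[
\frac{\cB b}b=k^2+\frac{\alpha(\alpha+s-2)}{y^2}+\frac2{d^2}-\frac{4\alpha+2s-2}{yd},
\qquad
C_0y^{\delta-1}\frac{|\nabla b|}b\le\frac{k^2}2+Cy^{2\delta-2}+Cy^{\delta-1}\Big(\frac1y+\frac1d\Big).
\]
The positive multiples of $y^{-2}$ and $d^{-2}$ dominate near $y=0$ and $y=y_0$, uniformly in $k$. Hence $\cB b>C_0y^{\delta-1}|\nabla b|$ everywhere for large $k$. The function $w+c_0e^{-kL}b$ then has no interior maximum, and it is non-positive on the boundary.
\end{proof}

The next lemma says that the pressure does not increase an extremal value of the effective momentum, unless $u$ is comparable to $X$.

\begin{lemma}\label{l:static}
There is $\e=\e(s,\beta)>0$ with the following property. Let $X=u+Q$, $N=\nb X>0$ and $\nb u\le\e N$. If $I=[x_1,x_2]$ satisfies $\int_I\rho X=Nm(I)^\beta>0$, then $\rho(x_1)<\rho(x_2)$.
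\end{lemma}

\begin{proof}
Use one of the scalings \eqref{e:scale} to make $m(I)=1$. Note that $\nb Q\le2N$. Fix $\alpha\in(2-s,\beta)$. All constants below are independent of $\e$, provided $\e$ is small.

Put $\lambda=\beta N$ and $\widetilde W=W-\lambda$. By \eqref{e:CR} there is a function $\Phi$, continuous on the closed upper half-plane, with
\[
\Phi_x=R\widetilde W,\qquad\Phi_y=\tfrac12\big(a^{-1}\widetilde W^2-aR^2\big).
\]
We have $|\nabla\Phi|=\frac12(a^{-1}\widetilde W^2+aR^2)$. Using \eqref{e:CR} once more, we find
\begin{equation}\label{e:Phi}
\Delta\Phi=\frac{s-1}y|\nabla\Phi|,\qquad\text{and so}\qquad\cB\Phi=\frac{s-1}y\big(|\nabla\Phi|+\Phi_y\big)\ge0 .
\end{equation}
Let $\Phi(J)=\int_J\rho(Q-\lambda)$ denote the increment of $\Phi(\cdot,0)$ over an interval $J$, and let
\begin{equation}\label{e:Theta}
\Theta(\tau)=1-\beta+\beta\tau-\tau^\beta\ \ge\ c\min\{|\tau-1|^2,|\tau-1|\},\qquad\tau\ge0 .
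\end{equation}
The hypotheses give $\Phi(I)\ge N(1-\beta-\e)$ and $\Phi(J)\le N\big((1+\e)m(J)^\beta-\beta m(J)\big)$. Since $\tau^\beta\le C(1+\Theta(\tau))$, it follows that
\begin{equation}\label{e:gap}
\Phi(J)-\Phi(I)\le N\big(C\e-\tfrac12\Theta(m(J))\big)\qquad\text{for every }J .
\end{equation}

\emph{Step 1: $\rho(x_2)^s\ge cN$.} Use the remaining scaling to make $N=1$, and let $x_2=0$. We may assume $\rho(0)\le1$. By \eqref{e:hol}, $[\rho]_{\delta'}\le C$ with $\delta'=\delta/(2-\beta)$. In particular $\rho\le C$ on $[-1,1]$.

We first show that there is mass close to the origin on both sides. Let $J_-=I$, and let $J_+$ be the interval of mass one with left endpoint $0$. By \eqref{e:gap} for $J_-\cup J_+$, we have $\Phi(J_+)\le C\e$. Hence
\[
\frac{1-\beta}2\le\int_{J_-}\rho Q-\int_{J_+}\rho Q\le\frac{2c_s}s\int_{J_-}\int_{J_+}\frac{\rho(x)\rho(z)}{|x-z|^s}\dd x\dd z .
\]
For the second inequality, write $Q(x)=\frac{c_s}s\,\mathrm{p.v.}\int\operatorname{sgn}(z-x)|z-x|^{-s}\rho(z)\dd z$. The self-interactions of $J_\pm$ vanish by antisymmetry. The mass outside $J_-\cup J_+$ contributes to $Q$ a function that increases on $J_-\cup J_+$, so its contribution to the difference is non-positive.

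Let $\mu_\pm=m(J_\pm\cap[-L,L])$. The points of $J_\pm$ outside $[-L,L]$ contribute at most $L^{-s}$ to the double integral. The remaining points of $J_\pm$ contribute at most
\[
C\int_{J_\pm\cap[-L,L]}\rho(x)(1+|x|^{1-s})\dd x\le C\mu_\pm^{2-s}.
\]
So $\mu_\pm\ge c$ for a suitable $L=L(s,\beta)$.

Let $[z_-,z_+]=(J_-\cup J_+)\cap[-L,L]$ and $w=\Phi-\Phi(0,0)$. By \eqref{e:gap} for $J=[x_1,z]$, we have $w(z,0)\le C\e$ on $[z_-,z_+]$ and $w(z_\pm,0)\le-2c_0$ for some $c_0>0$. By \eqref{e:ker}, $\Phi_y\le\widetilde W^2/(2a)\le Cy^{2\delta'+1-s}$ for $y\le1$. Hence $w\le-c_0$ on the vertical sides of $[z_-,z_+]\times[0,y_0]$, for a small fixed $y_0$.

Wherever $\Phi_x=0$ we have $\widetilde W=0$ and thus $\Phi_y<0$. So the maximum of $w$ over this rectangle lies on the bottom or on a vertical side, and $w\le C\e$ throughout. By \eqref{e:Phi}, Lemma \ref{l:hopf} applies to $w-C\e$. On the other hand $\Phi_y\ge-aR^2/2$, $R(0,y)\le\rho(0)+Cy^{\delta'}$, and $2-s+2\delta'\ge\beta$. Together these give
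\[
-C\rho(0)^2y^{2-s}-Cy^\beta\le w(0,y)\le C\e-cy^\alpha,\qquad y\le y_0/2 .
\]
Choosing first $y$ and then $\e$ small, we obtain $\rho(0)\ge c$.

\emph{Step 2: comparison of the endpoints.} Suppose that $\rho(x_1)\ge\rho(x_2)$. Now scale so that $m(I)=1$ and $\rho(x_2)=1$. Then $N\le C$ by Step 1. Applying \eqref{e:doub} at the points of $I$, we get $\rho\le C$ on $I$, so $|I|\ge c$. We also have $\rho(x_1)-1\le CN$. This is clear unless $N$ is small. For small $N$, \eqref{e:doub} at $x_2$ gives $|I|\le2$, and then \eqref{e:hol} applies.

By \eqref{e:hol} and \eqref{e:ker} we can fix $r=r(s,\beta)\le|I|/2$ such that, for $x$ within distance $r$ of $x_1$ or $x_2$ and for $y\le1$,
\begin{equation}\label{e:near}
\rho(x)\ge\tfrac12,\quad|\rho(x)-1|\le CN,\quad|R(x,y)-\rho(x)|\le CNy^\delta,\quad|\widetilde W(x,y)|\le CNy^{\beta-1}.
\end{equation}
On the quadrant $z\ge-|I|/2$, $y\ge0$, define
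\[
D(z,y)=\Phi(x_2+z,y)-\Phi(x_1-z,y)=\int_{x_1-z}^{x_2+z}R\,(W-\lambda)\dd x,\qquad w=\frac{D-D(0,0)}N .
\]
By \eqref{e:Phi}, $|\Delta w|\le\frac{s-1}y|\nabla w|$. On $y=0$ we have $w\le C\e$ by \eqref{e:gap}. Next, $D(0,0)>0$, while $D=0$ on $z=-|I|/2$. Finally $D\le0$ when $y$ or $z$ is large, because $W\to0$ as $y\to\infty$ and $RW$ is bounded with mean zero in $x$. The strong maximum principle gives $w\le C\e$ on the quadrant.

Now let $|z|\le r$ and $y\le y_0$, with $y_0$ small. Let $\xi_1,\xi_2$ be the gradients in $(z,y)$ of $\Phi(x_1-z,y)$ and $\Phi(x_2+z,y)$. By \eqref{e:Phi},
\[
\cB D=\frac{s-1}y\big(F(\xi_2)-F(\xi_1)\big),\qquad F(\xi)=|\xi|+\xi\cdot(0,1).
\]
Each $\xi_i$ is a positive multiple of $(\pm2\theta,\theta^2-1)$ with $\theta=\widetilde W/(aR)$, and $|\theta|\le Cy^\delta$ by \eqref{e:near}. So both vectors lie in a convex cone of aperture $Cy^\delta$ about $(0,-1)$. On this cone $|\nabla F|\le Cy^\delta$. Hence $|\cB w|\le Cy^{\delta-1}|\nabla w|$.

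The bounds \eqref{e:near} and $N\le C$ also give
\[
w_y(z,y)=\frac{a(y)}{2N}\big(\rho(x_1-z)^2-\rho(x_2+z)^2\big)+O(y^{\beta-1}).
\]
Thus $|w_y|\le Cy^{1-s}$, and $w(0,y)\ge-Cy^\beta$ because $\rho(x_1)\ge\rho(x_2)$. For $z=\pm r$ the mass of $[x_1-z,x_2+z]$ differs from $1$ by at least $r$. So \eqref{e:gap} gives $w(\pm r,0)\le-2c_0$ for some $c_0>0$, and $w(\pm r,y)\le-c_0$ for $y\le y_0$ after $y_0$ is decreased. Lemma \ref{l:hopf}, applied to $w-C\e$, yields
\[
-Cy^\beta\le w(0,y)\le C\e-cy^\alpha,\qquad y\le y_0/2 .
\]
This is false if $y$ and then $\e$ are chosen small.
\end{proof}

We return to the evolution. An interval $I=[x_1,x_2]$ carried by the flow keeps its mass, and
\begin{equation}\label{e:material}
\ddt\int_I\rho X=p(\rho(x_1))-p(\rho(x_2))+\int_I\rho f,\qquad
\ddt\int_I\rho u=\ddt\int_I\rho X+\int_I\cD(u,\rho).
\end{equation}
The functions $\nb{X(t)}$ and $\nb{u(t)}$ are locally Lipschitz on $[0,T^*)$. Where such a function is positive and differentiable, its derivative equals that of the quotient on any extremal interval. By the symmetry $(x,u,f)\mapsto(-x,-u,-f)$ we may assume that the extremal integral is positive.

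\begin{proposition}[Maximum Principle]\label{p:max}
For $\beta$ as in \eqref{e:beta} and $t<T^*$,
\[
\nb{Q(t)}\le C\Big(1+\max_{t'\le t}\nb{u(t')}\Big).
\]
No upper or lower bound on the density is needed.
\end{proposition}

\begin{proof}
Let $N(t)=\nb{X(t)}$. By Lemma \ref{l:static} and \eqref{e:material}, $N'\le\cM^{1-\beta}\|f\|_{L^\infty}$ at almost every time when $\nb u<\e N$. Hence $N(t)\le N(0)+\e^{-1}\max_{[0,t]}\nb u+Ct$.
\end{proof}

\section{Global Existence}

We use the standard local theory in the following form; see \cite[Proposition 3.1]{CDS} and \cite[Theorem 2.1]{CTT}.

\begin{proposition}[Local Well-Posedness]\label{p:local}
Smooth data with $\rho_0>0$ give a unique smooth solution with positive density on a maximal interval $[0,T^*)$. If $T^*<\infty$, then either \eqref{e:rmin} fails or some Sobolev norm of $(\rho,u)$ is unbounded on $[0,T^*)$.
\end{proposition}

Both theorems rest on the next two estimates, which are proved in Section \ref{s:cont}. Let $h'(\rho)=p'(\rho)/\rho$ and $Y=X_x/\rho$, and put
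\[
\cH_1=\frac12\int_\T\Big(\rho Y^2+h'(\rho)\frac{\rho_x^2}{\rho^2}\Big)\dd x,\qquad
\cK=\frac12\int_\T\rho^{\gamma-2}u_x^2\dd x .
\]
The first of these is the entropy introduced in \cite{CDS}.

\begin{proposition}\label{p:vel}
Assume either the hypotheses of Theorem \ref{t:cont} or \eqref{e:range}. Then $\nb u$ and $\|\rho\|_{C^\delta}$ are bounded on $[0,T^*)$ for all $\beta\in(0,1)$ and $\delta\in(0,s-1)$.
\end{proposition}

\begin{proposition}\label{p:H1}
Under the same assumptions, $\cH_1+\cK+\int_\T\rho^{-1}\dd x$ is bounded on $[0,T^*)$. If \eqref{e:rmin} holds, then
\begin{equation}\label{e:H1class}
\rho,u\in L^\infty(0,T^*;H^1)\cap L^2(0,T^*;H^{1+s/2}).
\end{equation}
\end{proposition}

We also record an identity for negative powers of the density. Since $u_x=\rho Y-\cL\rho$, for $n\ge1$ we have
\begin{equation}\label{e:neg}
\frac1{n+1}\ddt\int_\T\rho^{-n}\dd x=\int_\T\rho^{-n}u_x\dd x=\int_\T\rho^{1-n}Y\dd x-n\iint aR^{-n-1}|\nabla R|^2 .
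\end{equation}

\begin{proof}[Proof of Theorem \ref{t:glob}]
Suppose that the maximal time $T^*$ is finite. Fix $\delta\in(0,s-1)$ and $n>1/\delta$, and let $w=\rho^{(1-n)/2}$. Conservation of mass gives $\min w\le C$. By the trace inequality and the embedding $H^{s/2}\subset L^\infty$,
\[
\iint aR^{-n-1}|\nabla R|^2\ge c\|w\|_{\dot H^{s/2}}^2\ge c\|w\|_{L^\infty}^2-C .
\]
By Proposition \ref{p:H1},
\[
\int_\T\rho^{1-n}Y\le C\Big(\int_\T\rho^{1-2n}\Big)^{1/2}\le C\|w\|_{L^\infty}\Big(\int_\T\rho^{-n}\Big)^{1/2}.
\]
Thus \eqref{e:neg} gives $\ddt\int\rho^{-n}\le C(1+\int\rho^{-n})$, and $\int\rho^{-n}$ stays bounded.

Let $r=\min\rho(\cdot,t)$. By Proposition \ref{p:vel}, $\rho\le2r$ on an interval of length $cr^{1/\delta}$. Hence $r^{1/\delta-n}\le C$, which proves \eqref{e:rmin}. Theorem \ref{t:cont} now extends the solution past $T^*$, a contradiction.
\end{proof}

\section{Continuation Away from Vacuum}\label{s:cont}

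This section proves Propositions \ref{p:vel} and \ref{p:H1}, and then Theorem \ref{t:cont}.

\subsection{The velocity bound}

\begin{proof}[Proof of Proposition \ref{p:vel}]
It suffices to bound $K(t)=\nb{u(t)}$ for all $\beta$ close to $1$. Indeed, Proposition \ref{p:max}, \eqref{e:hol} and conservation of mass then bound $\rho$ in the H\"older space of exponent $(\beta+s-2)/(2-\beta)$, and this exponent tends to $s-1$. If $u$ is bounded, so is $K$, and we disregard that case.

\emph{Parameters.} Let $\beta,\delta$ be as in \eqref{e:beta}. Choose $q\in(1,4]$ with $\vartheta=\frac1q-(s-1)>0$, and set
\[
A=\frac{s(2s-2+\vartheta)}\vartheta,\qquad B=\frac{s(2-s)}\delta .
\]
For $s<\frac54$ we take $q=4$. Then $A=\frac{s(4s-3)}{5-4s}$ and $1+s+A=\frac{5-2s}{5-4s}$. For $s\ge\frac54$ we can take $\vartheta$ as small, and so $A$ as large, as we wish. As $\beta\to1$ we have $B\to\frac{s(2-s)}{s-1}$ and $1+s+B\to\frac{2s-1}{s-1}$. Therefore, if $\gamma<\gamma_*(s)$, we may assume
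\begin{equation}\label{e:AB}
\gamma<1+s+A,\qquad\gamma<\frac AB(1+s+B).
\end{equation}
Under \eqref{e:range} we may also assume $\gamma\ge1+s+B$.

In all cases Proposition \ref{p:quartic} gives $\int\rho(|u|^q+|Q|^q)\le C$. Consider a time $t$ at which $K$ is differentiable and $K(t)=\max_{[0,t]}K\ge K_0$, where $K_0\ge1$ is a large constant. It is enough to prove that $K'(t)\le C$. At such a time $\nb Q\le CK$ by Proposition \ref{p:max}. Define
\[
\mu_*=K^{-1/(\delta+\vartheta)},\quad\rho_*=\mu_*^{-\vartheta/s},\qquad\text{so that}\qquad
K\mu_*^\delta=\rho_*^s,\quad K\mu_*^{\beta-s}=\rho_*^A .
\]

\emph{Step 1: $\bar\rho:=\max\rho(\cdot,t)\le C\rho_*$.} By \eqref{e:hol}, $|\rho(z)-\rho(x)|\le\bar\rho/10$ whenever $|z-x|\le r$, where $r=c(\bar\rho^{2-\beta}/K)^{1/\delta}$. If $r\ge1$, conservation of mass gives $\bar\rho\le C$. Otherwise put
\[
Q^\sharp=Q\,\mathbf 1_{\{\rho>\bar\rho/4\}},\qquad\rho_r=\chi_r*\rho,\qquad\varphi=\cL^{-1}\partial_x(\chi_r*Q^\sharp),
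\]
where $\varphi$ has mean zero. The periodic kernel of $\cL^{-1}\partial_x$ is $O(|x|^{s-2})$. After mollification its norm in the dual of $L^q$ is at most $Cr^{-\vartheta}$. Thus
\[
\|\varphi\|_{L^\infty}\le Cr^{-\vartheta}\|Q^\sharp\|_{L^q}\le Cr^{-\vartheta}\bar\rho^{-1/q}.
\]
On the set $\{\rho_r>\bar\rho/2\}$ we have $\cL(\rho_r-\varphi)=0$. If $\|\varphi\|_{L^\infty}\le\bar\rho/10$, then $\rho_r-\varphi$ attains its global maximum in that set. It is therefore constant, equal to $\cM/2\pi$, and again $\bar\rho\le C$. In the remaining case $\bar\rho^{1+1/q}\le Cr^{-\vartheta}$. This means that $\bar\rho^s\le C(\bar\rho r)^{-\vartheta}=C(K/\bar\rho^s)^{\vartheta/\delta}$, which is the claim.

\emph{Step 2: the alignment force on an extremal interval.} Let $I=[x_1,x_2]$ have mass $\mu\le\cM$ and satisfy $\int_I\rho u=K\mu^\beta$. H\"older's inequality gives $K\mu^\beta\le C\mu^{1-1/q}$, that is, $\mu\le C\mu_*$. Put $\lambda=\beta K\mu^{\beta-1}$ and $g(J)=\int_J\rho(u-\lambda)$. With $\Theta$ from \eqref{e:Theta},
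\[
g(J)\le g(I)-K\mu^\beta\,\Theta(m(J)/\mu)\qquad\text{for every interval }J .
\]
In particular $u(x_1)=u(x_2)=\lambda$. Moving the left endpoint of $I$, we get
\begin{equation}\label{e:g}
g([z,x_1])\le0\quad(z<x_1),\qquad g([x_1,x])\ge cK\mu^{\beta-2}m([x_1,x])^2\quad(x\in I).
\end{equation}
The analogous inequalities hold at $x_2$. By antisymmetry,
\[
\int_I\cD(u,\rho)=c_s\int_I\int_{\R\setminus I}\rho(x)\rho(z)\frac{(u(z)-\lambda)-(u(x)-\lambda)}{|x-z|^{1+s}}\dd z\dd x .
\]
The two terms converge separately, because $u-\lambda$ vanishes at $x_1$ and $x_2$.

For $z<x_1<x$ the kernel increases in $z$ and decreases in $x$. We integrate by parts in $z$ in the first term and in $x$ in the second, and use \eqref{e:g}. The same argument shows that the region $z>x_2$ contributes a non-positive amount. The result is
\[
\int_I\cD(u,\rho)\le-cK\mu^{\beta-2}\int_I\int_{-\infty}^{x_1}\frac{\rho(x)\rho(z)\,m([x_1,x])}{|x-z|^{1+s}}\dd z\dd x .
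\]
Suppose that $\rho\ge\varrho$ on the two intervals of mass $\mu'\le\mu$ adjacent to $x_1$. On them $|x-z|\le2\mu'/\varrho$, and so
\begin{equation}\label{e:drag}
-\int_I\cD(u,\rho)\ge cK\mu^{\beta-2}\varrho^{1+s}(\mu')^{2-s}.
\end{equation}

\emph{Step 3: alignment dominates the pressure.} Let $\rho_1=\rho(x_1)$, so $\rho_1\le C\rho_*$. By \eqref{e:doub}, we can apply \eqref{e:drag} with $\varrho=\rho_1/2$ and $\mu'=\min\{\mu,\mu_1\}$, where $\mu_1=c\mu_*(\rho_1/\rho_*)^{s/\delta}\le C\mu_*$. The resulting bound decreases in $\mu$, and $\mu\le C\mu_*$. Therefore
\begin{equation}\label{e:drag1}
-\int_I\cD(u,\rho)\ge c\rho_*^{A-B}\rho_1^{1+s+B}.
\end{equation}
If \eqref{e:rmin} holds, we can also take $\varrho=\cl$ and $\mu'=\mu$, which gives
\begin{equation}\label{e:drag2}
-\int_I\cD(u,\rho)\ge c\rho_*^A .
\end{equation}
We claim that $-\int_I\cD(u,\rho)\ge c\rho_*^\nu\rho_1^\gamma$ for some fixed $\nu>0$. There are three cases.
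\begin{itemize}
\item If $\rho$ is bounded above and below, \eqref{e:drag2} gives $\nu=A$.
\item If \eqref{e:AB} holds and $\gamma\ge1+s+B$, then \eqref{e:drag1} and $\rho_1\le C\rho_*$ give $\nu=1+s+A-\gamma$. This covers \eqref{e:range} and does not use \eqref{e:rmin}.
\item If \eqref{e:rmin} and \eqref{e:AB} hold and $\theta=\gamma/(1+s+B)<1$, take the geometric mean of \eqref{e:drag1} and \eqref{e:drag2} with weights $\theta$ and $1-\theta$. This gives $\nu=A-\theta B$.
\end{itemize}
For large $K_0$ it follows that $p(\rho_1)+\int_I\cD(u,\rho)\le0$. By \eqref{e:material}, $K'(t)\le\cM^{1-\beta}\|f\|_{L^\infty}$.
\end{proof}

\subsection{The $\cH_1$-entropy with a velocity term}

\begin{proof}[Proof of Proposition \ref{p:H1}]
Put $\delta_1=0$ if \eqref{e:rmin} is assumed. Otherwise \eqref{e:range} holds, and we put $\delta_1=(2+s)/\gamma<s-1$. Fix
\[
\delta\in(\delta_1,s-1),\qquad\tau=\tfrac12(\delta-\delta_1),\qquad\sigma=\tfrac12\tau(2-s),\qquad\e=\tfrac13\sigma .
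\]
We use the abbreviations
\[
\zeta=\frac{|\nabla R|}R,\qquad\Xi_1=\zeta+|\nabla U|,\qquad\Xi_2=\frac{|\nabla R_x|}R+|\nabla U_x|,\qquad
G(x)^2=\int_0^\infty aR^{\gamma-1}\Xi_2^2\dd y .
\]

\emph{Step 1: consequences of Proposition \ref{p:vel}.} We claim that
\begin{equation}\label{e:apriori}
\zeta(x,y)\le C\rho(x)^{-1}y^{\delta-1},\qquad\Xi_j\le Cy^{-j}(1+y^{-\e})\quad(j=1,2).
\end{equation}
Where $R\ge\rho/2$, the first bound follows from \eqref{e:ker}. Elsewhere $y^\delta\ge c\rho$, and it follows from \eqref{e:harnack}.

For the second bound, let $m_z$ be the mass between $x-z$ and $x$. We integrate by parts and apply H\"older's inequality with the measure $P_y(z)(|z|+y)^{-1}\dd z$. This measure has total mass $C/y$, and the integral of $m_z$ against it is at most $CR$. Hence, for $j\le2$,
\[
|\nabla^jE(\rho u)|\le Cy^{-j}\nb u\int_\R\frac{P_y(z)}{|z|+y}\,m_z^\beta\dd z\le Cy^{-j}R\,(Ry)^{\beta-1}.
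\]
Now use \eqref{e:harnack}, with $\beta$ so close to $1$ that $(1+s)(1-\beta)\le\e$.

\emph{Step 2: the balance.} Write $\kappa=c_p\gamma$ and $\cD=\cD(u,\rho)$. Equations \eqref{e:X} and \eqref{e:mass} give $\rho\Dt Y=f_x-h(\rho)_{xx}$ and
\[
\ddt\frac12\int_\T\rho^{\gamma-4}\rho_x^2=\int_\T\Big(\rho^{\gamma-3}\rho_{xx}+\frac{\gamma-5}2\rho^{\gamma-4}\rho_x^2\Big)u_x .
\]
As in \cite{CDS}, the terms with $\rho_{xx}u_x$ cancel, and we are left with
\[
\ddt\cH_1=\kappa\int_\T\rho^{\gamma-3}\rho_x\cL\rho_x-\kappa\int_\T\rho^{\gamma-4}\rho_x^2\Big(\cL\rho+\frac{\gamma+1}2u_x\Big)+\int_\T f_xY .
\]
Differentiating the velocity equation, we get
\[
\ddt\cK=\int_\T\rho^{\gamma-3}u_x\cD_x-\int_\T\rho^{\gamma-2}u_xh(\rho)_{xx}
-\int_\T\Big(\rho^{\gamma-4}\rho_xu_x\cD+\frac{\gamma-1}2\rho^{\gamma-2}u_x^3\Big)+\int_\T\rho^{\gamma-2}u_xf_x .
\]
By Green's formula, the first terms of these two identities add up to
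\[
-\kappa\iint a\nabla R_x\cdot\nabla(R^{\gamma-3}R_x)-\iint a\,\partial_x(R^2\nabla U)\cdot\nabla(R^{\gamma-3}U_x)
\le-c\int_\T G^2+C\iint aR^{\gamma-1}\zeta^2\Xi_1^2 .
\]
For the term with $h(\rho)_{xx}$ we use the identity $\int_\T FH_x|_{y=0}=\iint(F_xH_y-F_yH_x)$, with $F=R^{\gamma-2}U_x$ and $H=\kappa R^{\gamma-2}R_x$. This term is thus at most
\[
C\iint y^{s-1}R^{\gamma-2}\cdot aR^{\gamma-1}(\Xi_2^2+\zeta^2\Xi_1^2).
\]
The factor $R^{\gamma-2}$ is bounded, since $\rho\le C$ and either \eqref{e:rmin} holds or $\gamma>2$. So the region $y\le y_1$ is absorbed by the previous bound if $y_1$ is a small constant. The region $y\ge y_1$ contributes at most $C$, by \eqref{e:apriori}.

Let $\cH=\cH_1+\cK+\int\rho^{-1}$. The force terms, and the right side of \eqref{e:neg} with $n=1$, are at most $C(1+\cH)$. Altogether,
\begin{equation}\label{e:bal}
\ddt\cH+c\int_\T G^2\dd x\le C(1+\cH)+C\int_\T(T_1+T_2)\dd x,
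\end{equation}
where
\[
T_1=\rho^{\gamma-4}\big(\rho_x^2|\cL\rho|+|\rho_xu_x\cD|\big)+\rho^{\gamma-2}\Big(\frac{\rho_x^2}{\rho^2}|u_x|+|u_x|^3\Big),
\qquad T_2=\int_0^\infty aR^{\gamma-1}\zeta^2\Xi_1^2\dd y .
\]

\emph{Step 3: interpolation on a vertical line.} Fix $x$ and write $\rho=\rho(x)$. For a large constant $M\ge1$, define $\Lambda=\Lambda(x)$ by
\[
\rho^{\gamma-1}\Lambda^{2+s}=G^2+M\rho^{-1}.
\]
The constants below do not depend on $M$. We have $\Lambda^{2+s}\ge M\rho^{-\gamma}\ge cM$, and in both cases $\rho^{-1}\le C\Lambda^{\delta_1}$. For $y\le1/\Lambda$ and large $M$, \eqref{e:ker} gives $|R-\rho|\le C\Lambda^{-2\tau}\rho\le\rho/2$. By the Cauchy--Schwarz inequality, for $r\le1/\Lambda$,
\begin{equation}\label{e:CS}
\int_0^r\Xi_2\dd y\le C\Lambda(\Lambda r)^{s/2},\qquad\int_0^ra\,\Xi_2\dd y\le Cr^{1-s}\Lambda(\Lambda r)^{s/2}.
\end{equation}

First take $r=\Lambda^{-1-\tau}$. For $y\ge r$, \eqref{e:apriori} gives $\zeta\le C\Lambda^{\delta_1}r^{\delta-1}\le C\Lambda^{1-\tau}$. For $y\le r$ we integrate $R_{xy}$ and $(aR_y)_y=-aR_{xx}$ down from height $r$. By \eqref{e:CS},
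\[
|R_x|\le C\rho\Lambda^{1-\tau s/2},\qquad|aR_y|\le C\rho\,r^{1-s}\Lambda^{1-\tau s/2}=C\rho\Lambda^{s-\sigma}.
\]
Since $\tau s/2\ge\sigma$, we conclude that
\begin{equation}\label{e:Rbd}
\zeta\le C\Lambda^{1-\sigma}\ \text{ for all }y,\qquad|\rho_x|\le C\rho\Lambda^{1-\sigma},\qquad|\cL\rho|\le C\rho\Lambda^{s-\sigma}.
\end{equation}

Next take $r=1/\Lambda$. At that height $|\nabla U|\le C\Lambda^{1+\e}$. Integrating $U_{xy}$, we get $|U_x|\le C\Lambda^{1+\e}$ for $y\le r$. Then we integrate $(aR^2U_y)_y=-a(R^2U_x)_x$ and use \eqref{e:CS} and \eqref{e:Rbd}. This gives $|aR^2U_y|\le C\rho^2\Lambda^{s+\e}$ for $y\le r$. Hence
\begin{equation}\label{e:Ubd}
\Xi_1\le C\Lambda^\e\min\{\Lambda,y^{-1}\}\ \text{ for all }y,\qquad|u_x|\le C\Lambda^{1+\e},\qquad|\cD|\le C\rho^2\Lambda^{s+\e}.
\end{equation}

\emph{Step 4: the residual terms.} By \eqref{e:Rbd} and \eqref{e:Ubd},
\[
T_1\le C\rho^{\gamma-1}\big(\Lambda^{2+s-\sigma+2\e}+\Lambda^{3+3\e+\delta_1}\big)\le C\rho^{\gamma-1}\Lambda^{2+s-\e},
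\]
where we used $3+\delta_1<2+s-2\tau$. The part of $T_2$ where $R^{\gamma-1}\le C\rho^{\gamma-1}$ obeys the same bound, because $\int_0^\infty a\min\{\Lambda,y^{-1}\}^2\dd y=C\Lambda^s$. Under \eqref{e:rmin} this is all of $T_2$.

Under \eqref{e:range} there remains the set where $R>2\rho$. There $R\le C\min\{y,1\}^\delta$ by \eqref{e:ker}, and $R^{\gamma-1}\le R^\gamma/\rho$. By \eqref{e:harnack} and \eqref{e:apriori}, this set contributes at most
\[
\frac C\rho\int_0^\infty\min\{y,1\}^{\delta\gamma}\,y^{-3-s}(1+y^{-2\e})\dd y\le\frac C\rho,
\]
since $\delta\gamma-2-s=2\tau\gamma>2\e$. We have shown that
\[
T_1+T_2\le C\Lambda^{-\e}(G^2+M\rho^{-1})+C\rho^{-1}.
\]
Fix $M$ so large that the term with $G^2$ is absorbed in \eqref{e:bal}. Gr\"onwall's lemma then bounds $\cH$ and $\int_0^{T^*}\!\int_\T G^2$. Under \eqref{e:rmin} all the weights are bounded above and below, and the trace inequality for $R_x$ and $U_x$ gives \eqref{e:H1class}.
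\end{proof}

\subsection{Higher derivatives: end of the proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
By Propositions \ref{p:vel} and \ref{p:H1}, the density is bounded above and below, and \eqref{e:H1class} holds. Write $\|\cdot\|_r$ for the $H^r$ norm. We show by induction on $k$ that $\rho,u\in L^\infty H^k$ and $u\in L^2H^{k+s/2}$ on $(0,T^*)$. The case $k=1$ is contained in \eqref{e:H1class}.

Put $\cC(b,w)=\cL(bw)-w\cL b$. We need two trilinear bounds:
\begin{equation}\label{e:tri}
\Big|\int_\T g\,\cC(b,w)\Big|\le C\|g\|_{s/2}\min\big\{\|b\|_{s/2}\|w\|_{s/2},\ \|b\|_0\|w\|_{1+s/2}\big\}.
\end{equation}
The first holds because $H^{s/2}$ is an algebra. For the second, note that $\int g\,\cC(b,w)=-\int b\,\cC(g,w)$ and
\[
\cC(g,w)(x)=g\cL w(x)+c_s\int_\R\frac{(g(x+z)-g(x))(w(x+z)-w(x))}{|z|^{1+s}}\dd z .
\]
The $L^2$ norm of this function is at most $\|g\|_{L^\infty}\|w\|_s+C\|g\|_{s/2}\|w\|_{W^{1,\infty}}$, which proves \eqref{e:tri}.

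Let $k\ge2$ and $E_k=1+\frac12\int_\T\big(\rho|\partial_x^ku|^2+h'(\rho)|\partial_x^k\rho|^2\big)\dd x$. The usual energy estimate for the symmetrized Euler equations \cite[Chapter 2]{M} gives
\[
\ddt E_k\le C\big(1+\|u_x\|_{L^\infty}+\|\rho_x\|_{L^\infty}\big)E_k
+\sum_{j=0}^k\binom kj\int_\T\rho\,\partial_x^ku\ \cC(\partial_x^j\rho,\partial_x^{k-j}u).
\]
After symmetrization, the term $j=0$ is at most $-\cl^2\|\partial_x^ku\|_{\dot H^{s/2}}^2$. In the other terms $\|\rho\,\partial_x^ku\|_{s/2}\le C\|u\|_{k+s/2}$. We use the first bound in \eqref{e:tri} for $j=1$ and the second for $j\ge2$. The sum of these terms is at most
\[
C\|u\|_{k+s/2}\big(\|\rho\|_{1+s/2}\|u\|_k+\|\rho\|_k\|u\|_{k-1+s/2}\big).
\]
Since $H^{1+s/2}\subset W^{1,\infty}$, we arrive at
\[
\ddt E_k+c\|u\|_{k+s/2}^2\le C\big(1+\|\rho\|_{1+s/2}^2+\|u\|_{k-1+s/2}^2\big)E_k .
\]
The coefficient on the right is integrable on $(0,T^*)$, by \eqref{e:H1class} and the induction hypothesis. Gr\"onwall's lemma completes the induction, and Proposition \ref{p:local} extends the solution beyond $T^*$.
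\end{proof}

\end{document}
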